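\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{LM}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{df}{Definition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ov}{\overline}

\title{\textbf{Constant terms of Galois periods and reduction of distinction to rank four}}
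\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $\mathbf H$ any connected reductive group over $F$. Put $H=\mathbf H(F)$ and $G=\mathbf H(E)$. An $H$-invariant linear form on a smooth representation of $G$ is determined by the relatively cuspidal parts of its constant terms. We prove that a family of relatively cuspidal forms arises in this way as soon as each of its subfamilies of rank at most four comes from the corresponding Levi subgroup. This reduces Galois distinction, for all representations of all reductive groups, to conditions of rank at most four. The proof rests on a Hartogs extension theorem for the Schwartz space of $G/H$. The bound four is optimal, and is attained for $\mathrm{Spin}(8)$. For $\GL(m,D)$, with $D$ of odd index, rank two is enough. For unitary periods on $\GL(n,E)$, and for representations of any group with regular exponents, rank one is enough.
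\end{abstract}

\tableofcontents

\section{Introduction}

Periods of automorphic forms over the fixed points of a Galois involution are expected to detect quadratic base change. The corresponding local problem is to compute $\Hom_H(\pi,\C)$, where $H=\mathbf H(F)$ for a reductive group $\mathbf H$ over a $p$-adic field $F$, and $\pi$ is an irreducible representation of $G=\mathbf H(E)$ for a quadratic extension $E/F$. For $\GL(n)$ it was solved for generic, unitary and ladder representations in \cite{M11}, \cite{M14} and \cite{G15}. For general $\mathbf H$, Prasad's conjecture \cite{P15} predicts the answer on generic packets, and \cite{BP18} gives a formula for discrete series. On induced representations, invariant forms are provided by the local analogues of the intertwining periods of \cite{JLR} and \cite{LR}; see \cite{BD08}, \cite{MOY}, \cite{LM} and \cite{CM}.

The hard step is to decide which of these forms descend to an irreducible quotient. Matringe \cite{M} does this for ladder representations of inner forms of $\GL(n)$, and the proof meets two different phenomena. When the two middle segments are juxtaposed, the answer is given by a zero of the gamma factor in a functional equation of rank one. When they overlap, this factor does not vanish, and the answer depends on a pole of the intertwining period which requires a separate study. One could expect new phenomena of this kind in every rank, once one leaves ladders or leaves $\GL(n)$. We show that they stop at rank four, for all groups and all representations.\\

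To be precise, let $\theta$ be the Galois involution and $X=\{x\in G,\ x\theta(x)=1\}$. This is a finite union of $G$-orbits, one of which is $G/H$. Let $\cD(\pi)$ be the sum over these orbits of the spaces of invariant linear forms on $\pi$. The parabolic subgroups relevant to $X$ are indexed by the subsets $\Theta$ of a set $\Delta$ of simple roots. By \cite{KT} and \cite{L08}, a form $\ell\in\cD(\pi)$ has constant terms $\ell_\Theta$, which are invariant forms on the Jacquet modules of $\pi$. It is determined by their relatively cuspidal parts $\ell^0_\Theta$. These live on simple representations, namely twists of constituents of representations induced from unitary cuspidal ones (Lemma \ref{central}). The distinction problem thus asks which families $(\phi_\Theta)$ of relatively cuspidal forms are equal to $(\ell^0_\Theta)$ for some $\ell$.

The Paley--Wiener theorem of Delorme, Harinck and Sakellaridis \cite{DHS} turns this into one condition involving scattering operators for the whole Weyl group. In the group case, more precise Paley--Wiener theorems are known \cite{H01}. Our first main result (Theorem \ref{main}) is the following.

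\begin{quote}
\emph{A family $(\phi_\Theta)$ comes from an element of $\cD(\pi)$ if and only if, for every $\Omega\subset\Delta$ and every $j\leq 4$, the forms $\phi_\Theta$ with $\Theta\subset\Omega$ and $|\Omega-\Theta|=j$ come from an invariant form on the Jacquet module attached to $\Omega$.}
\end{quote}

There is no restriction on $\mathbf H$, on $p$, or on the smooth representation $\pi$. Equivalently, we obtain a presentation of $C_c^\infty(X)$ whose relations have rank at most four. The conditions with $j=1$ are the functional equations of rank one. Those with $j\in\{2,3,4\}$ are only needed at a short list of cuspidal supports (Definition \ref{exceptional}). For the pair studied in \cite{M}, the only pattern on this list is $\nu^s\rho,\rho,\rho,\nu^{-s}\rho$, which includes the smallest ladders with overlapping middle segments (Corollary \ref{small}). Our second main result (Theorem \ref{sharp}) is that four cannot be replaced by three. These theorems reduce the problem to linear conditions of bounded rank. They do not give a closed list of distinguished representations, and we do not compute the gamma factors of rank one in general.\\

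The method is as follows. A compatible family of constant terms defines matrix coefficients outside a compact subset of $X$. The obstruction to extending them lies in the first local cohomology of $C_c^\infty(X)$ over the Bernstein center (Section \ref{gluing}). We locate the poles of the scattering operators, and deduce that an obstruction of rank $d\geq2$ requires the root system $\Sigma$ of the cuspidal support to have rank at least $d$ (Section \ref{poles}). On the other hand, the geometric lemma forces each exponent of the obstruction to be the normal direction of a reflection. The Hecke algebra then forbids it to be orthogonal to a simple root of $\Sigma$. Its line therefore makes an angle of at most $60^\circ$ with the line of every simple root, and a short argument gives $\rk\Sigma\leq4$ (Section \ref{obstruction}).\\

We rely on the asymptotics and scattering theory of \cite{SV}, \cite{D18} and \cite{DHS}, and on Solleveld's description of Bernstein blocks \cite{S22}. Gluing along the boundary was used in the group case in \cite{BBK}. Cohen--Macaulay properties of Schwartz spaces were considered in \cite{AS}. Lemma \ref{hecke} is close to Ram's analysis of calibrated modules \cite{R03}. Our main result has a combinatorial ancestor in the word property for twisted involutions of \cite{HZ} and \cite{HH}, where exceptional relations occur in types $A_3$, $B_3$ and $D_4$. We do not use that theorem, but the relation of type $D_4$ is the source of our optimality example.

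\section{Notations and preliminaries}

\subsection{Notations}

We view $G$ as the group of $F$-points of $\mathrm{Res}_{E/F}\mathbf H_E$. Representations are smooth and complex. The functors $\Ind_P^G$ and $r_P$ are normalized. We write $\cS(Y)$ for $C_c^\infty(Y)$, and $\cS=\cS(X)$. The group $G$ acts on $X$ by $g\cdot x=gx\theta(g)^{-1}$. The stabilizer of $x$ is the group of fixed points of $\theta_x:g\mapsto x\theta(g)x^{-1}$. Hence
\[\cD(\pi):=\Hom_G(\cS,\pi^\vee)=\bigoplus_{x\in G\backslash X}\Hom_{G^{\theta_x}}(\pi,\C).\]
Each Bernstein component of $\cS$ is finitely generated (\cite{D10}, \cite{AAG}).

Fix a uniformizer $\varpi$ of $F$. For a Levi subgroup $M$ with split center $A_M$, put
\[\Lambda_M=\{y(\varpi),\ y\in X_*(A_M)\},\qquad \fa_M=\Lambda_M\otimes\R.\]
We give the spaces $\fa_M$ compatible Euclidean structures, invariant under conjugation and under $\theta$, and identify them with their duals. The orthogonal of $\fa_G$ in $\fa_M$ is $\fa_M^G$, and $\lambda^G$ is the projection of $\lambda$ on it. Cuspidal supports are written $(M,\sigma[\lambda])$, where $\sigma$ is unitary cuspidal and is twisted by the positive character attached to $\lambda\in\fa_M$.

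The lattice $\Lambda=\{a\in\Lambda_G,\ \theta(a)=a^{-1}\}$ acts freely on $X$. For a representation $V$ we denote by $\ov V$ its $\Lambda$-coinvariants. Thus $\ov\cS=\cS(\Lambda\backslash X)$.

\subsection{Local cohomology}\label{loccoh}

We identify cuspidal supports with maximal ideals $\fm$ of the components of the Bernstein center $\fZ(G)$. The local cohomology $H^i_\fm(V)$ of a representation $V$ is computed by a \v Cech complex, so it is again a representation. Its finitely generated subrepresentations have finite length and cuspidal support $\fm$. We use three standard properties.

\begin{enumerate}
\item If $\fZ(G)$ acts on a module through the finite map $\fZ(G)\to\fZ(M)$, then $H^i_\fm=\bigoplus_\fn H^i_\fn$, where $\fn$ runs over the maximal ideals above $\fm$. In particular $r_PH^i_\fm(V)=\bigoplus_\fn H^i_\fn(r_PV)$.
\item If $\fm$ contains a sequence of length $k$ which is regular on $V_\fm$, then $H^i_\fm(V)=0$ for $i<k$.
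\item Suppose that $H^0_\fm(V)=H^1_\fm(V)=0$ and that $\pi$ is killed by a power of $\fm$. Then every extension $0\to V\to V'\to\pi\to0$ splits, because $H^0_\fm(V')\to\pi$ is bijective.
\end{enumerate}

\subsection{Graded Hecke algebras}

For $\sigma$ unitary cuspidal, let $\Sigma=\Sigma_\sigma$ be the set of reduced roots $\alpha$ of $A_M$ such that Harish-Chandra's function $\mu^\alpha$ vanishes at $\sigma$. After rescaling, it is a root system whose reflections lie in $N_G(M)/M$. Let $M_\alpha\supset M$ be the Levi subgroup attached to a root $\alpha$. If $\langle\lambda,\alpha\rangle\neq0$ and $\alpha\notin\Sigma$, then $\sigma[\lambda]$ induces irreducibly to $M_\alpha$ (\cite{Si}; see also \cite{S22}).

\begin{LM}\label{allP}
Suppose that $\lambda$ is orthogonal to $\Sigma$, and let $\pi$ be irreducible with cuspidal support $(M,\sigma[\lambda])$. Then $\sigma[\lambda]$ occurs in $r_P\pi$ for every parabolic subgroup $P$ with Levi factor $M$.
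\end{LM}
\begin{proof}
It occurs for some $P$. Let $P'$ be adjacent to $P$ along $\alpha$. The representations of $M_\alpha$ induced from $\sigma[\lambda]$ are irreducible, or unitary up to a twist, so they are semisimple. By Frobenius reciprocity, each of their constituents has $\sigma[\lambda]$ in both of its Jacquet modules to $M$. The property therefore passes from $P$ to $P'$.
\end{proof}

\begin{thm}[{\cite[Theorem B]{S22}}]\label{solleveld}
Fix $P$ with Levi factor $M$, and put $B=\C[M/M^1]$, where $M^1$ is generated by the compact subgroups. The finite length representations $\pi$ whose cuspidal supports have the form $(M,\sigma[\lambda])$ are equivalent to the finite dimensional modules $V$, with real weights, over a twisted graded Hecke algebra. The space $V=\bigoplus_{\mu\in\fa_M}V_\mu$ is the sum of the generalized eigenspaces of $B$, for positive characters, in $\Hom_M(\sigma\otimes B,r_P\pi)$. The space $\fa_M$ acts on it by the logarithm of the action of $M/M^1$. The algebra contains elements $T_\alpha$, for $\alpha$ simple in $\Sigma$, which satisfy the Coxeter relations and
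\[\xi T_\alpha-T_\alpha s_\alpha(\xi)=k_\alpha\langle\alpha,\xi\rangle\qquad(\xi\in\fa_M).\]
The constants $k_\alpha$ are nonzero, and they agree on conjugate roots.
\end{thm}

\section{Basic results on the pair $(G,H)$}

\subsection{The geometric lemma}

Let $M$ be a Levi subgroup. For an involution $\tau$ of $\fa_M$, let $X_\tau$ be the set of $x\in X$ such that $\theta_x$ stabilizes $M$ and induces $\tau$. We write $\rk\tau$ for the dimension of the $(-1)$-eigenspace of $\tau$ in $\fa_M^G$. We call $\sigma[\lambda]$ \emph{$\tau$-distinguished} if it is $M^{\theta_x}$-distinguished for some $x\in X_\tau$. This holds if and only if $\sigma$ is $\tau$-distinguished and $\tau\lambda=-\lambda$. By complex conjugation, the notion is stable under taking contragredients.

\begin{prop}\label{geometric}
Let $P$ have Levi factor $M$. The cuspidal part of $r_P\cS$ has a filtration with exactly one layer for each $\tau$ such that $X_\tau\neq\emptyset$. This layer is the cuspidal part of a finite direct sum of spaces $\cS(M\cdot x)$ with $x\in X_\tau$.
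\end{prop}
\begin{proof}
Filter $X$ by its intersections with the double cosets $Pg\theta(P)$. Over $\ov F$, the variety $X$ is $\mathbf H$ with its two-sided action. So each nonempty intersection is the set of rational points of one geometric orbit, and is a finite union of open $P$-orbits. By \cite{O17}, the contribution of an orbit is properly induced unless the orbit contains a point $x$ with $\theta_x(M)=M$. In that case it is $\cS(M\cdot x)$, as the modulus character is trivial for Galois pairs (\cite[Proposition 4.3.2]{LR}, \cite[Corollary 6.9]{O17}). By the Bruhat decomposition, two such points lie in the same double coset if and only if they differ by an element of $M$. This means that they induce the same $\tau$.
\end{proof}

\begin{cor}\label{layers}
Let $\fn\subset\fZ(M)$ be the ideal of $\sigma[\lambda]$. Then $H^i_\fn(r_P\ov\cS)$ has a filtration indexed by the $\tau$ such that $\rk\tau=i$ and $\sigma[\lambda]$ is $\tau$-distinguished. The group $\Lambda_M^\tau\Lambda$ acts trivially on the step indexed by $\tau$. If this step is nonzero, then $\lambda\in\fa_M^G$ and $\tau\lambda=-\lambda$.
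\end{cor}
\begin{proof}
Every point of $\Lambda\backslash X_\tau$ has stabilizer $\Lambda_M^\tau\Lambda$ in $\Lambda_M$. So the layer of $r_P\ov\cS$ indexed by $\tau$ is projective over $\C[\Lambda_M/\Lambda_M^\tau\Lambda]$, a regular ring of dimension $\rk\tau$. Each component of $\fZ(M)$ with cuspidal Levi $M$ is finite over $\C[\Lambda_M]$. The local cohomology of the layer at $\fn$ is therefore concentrated in degree $\rk\tau$. It vanishes unless $\fn$ is in the support of the layer, in which case $\sigma[\lambda]$ is $\tau$-distinguished. Now use the long exact sequences. The last assertion holds because $\lambda$ is then orthogonal to $\Lambda_M^\tau\Lambda$, which spans a space containing $\fa_G$.
\end{proof}

\subsection{Boundary degenerations and constant terms}

The references here are \cite{HW}, \cite{D18} and \cite{DHS}, the last two following \cite{SV}. For a standard parabolic subgroup $Q=LU$, let $X_Q^\circ$ be the set of $x$ such that $\theta_x(Q)$ is opposite to $Q$. The groups $Q$ with $X_Q^\circ\neq\emptyset$ are indexed by the subsets $\Theta$ of a basis $\Delta$ of the restricted root system of $X$. We write them $Q_\Theta=L_\Theta U_\Theta$, so that $Q_\Delta=G$. We denote by $W_\Theta$ the group generated by the reflections in $\Theta$.

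One has $X_{Q_\Theta}^\circ\simeq U_\Theta\times X^\Theta$, where $X^\Theta=\{x,\ \theta_x(Q_\Theta)=\ov Q_\Theta\}$. The space $X^\Theta$ is the analogue of $X$ for a Galois involution of $L_\Theta$. Hence all our results apply to it. Let $\Lambda_\Theta\subset\fa_\Theta$ be the parts of $\Lambda_{L_\Theta}\subset\fa_{L_\Theta}$ on which this involution acts by $-1$. Then $\Lambda_\Delta=\Lambda$ and $\dim\fa_\Theta/\fa_\Delta=|\Delta-\Theta|$. Let $\fa_\Theta^+$ be the open cone of elements of $\fa_\Theta$ which define $Q_\Theta$.

The boundary degeneration is $X_\Theta=G\times^{\ov Q_\Theta}X^\Theta$. Multiplying by a positive function, we identify $\cS(X_\Theta)$ with $\Ind_{\ov Q_\Theta}^G\cS(X^\Theta)$. It thus carries actions of $\Lambda_\Theta$ and of $\fZ(L_\Theta)$. There are equivariant asymptotics maps
\[e_\Theta^\Omega:\cS(X_\Theta)\to\cS(X_\Omega)\qquad(\Theta\subset\Omega).\]
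They are transitive, and $e_\Theta^\Omega$ is induced from the corresponding map for $L_\Omega$. Put $e_\Theta=e_\Theta^\Delta$. The \emph{constant term} of $\ell\in\cD(\pi)$ is
\[\ell_\Theta=\ell\circ e_\Theta\in\cD_\Theta(\pi):=\Hom_G(\cS(X_\Theta),\pi^\vee).\]
By Frobenius reciprocity, $\cD_\Theta(\pi)$ is the space $\cD(r_{\ov Q_\Theta}\pi)$ of invariant forms on the Jacquet module.

The maps $e_\Theta$ come from identifications of $X$ and $X_\Theta$ near infinity. We need the following properties of these identifications.

\begin{prop}[\cite{D18}; \cite{SV}, Sections 4.3 and 5.1]\label{exp}
Let $J$ be a compact open subgroup. For all small enough $J\Lambda$-stable neighborhoods $N_\Theta$ of $\Theta$-infinity in $X$, there are injections $J\backslash N_\Theta\to J\backslash X_\Theta$ commuting with $\Lambda$. The resulting maps $s_\Theta:\cS(N_\Theta)^J\to\cS(X_\Theta)^J$ have the following properties.
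\begin{enumerate}
\item $e_\Theta s_\Theta=\mathrm{id}$, and $e_\Theta^\Omega s_\Theta=s_\Omega$ for $\Theta\subset\Omega$.
\item After shrinking $N_\Theta$, they are compatible with any given change of $J$, and with the action of any given $g\in G$.
\item Let $a\in\Lambda_\Theta$ strictly contract $U_\Theta$, and let $n$ be large. For $x\in X^\Theta$, the orbit $Ja^nx$ in $X$ corresponds to the orbit $Ja^nx$ in $X_\Theta$. For $f\in\cS(X_\Theta)^J$, the support of $e_\Theta(a^nf)$ lies in any prescribed $N_\Theta$, and $s_\Theta e_\Theta(a^nf)=a^nf$.
\end{enumerate}
The neighborhoods can be chosen so that $N_\Theta\cap N_\Omega=N_{\Theta\cap\Omega}$. The complement of $\bigcup_{\Theta\neq\Delta}N_\Theta$ is compact modulo $\Lambda$.
\end{prop}

\begin{LM}\label{bigcell}
Put $Q=Q_\Theta$. The map $r_Q(e_\Theta)$ sends the canonical copy of $\cS(X^\Theta)$ in $r_Q\Ind_{\ov Q}^G\cS(X^\Theta)$ onto the subspace $r_Q\cS(X_Q^\circ)$ of $r_Q\cS$.
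\end{LM}
\begin{proof}
Let $J=J_UJ_LJ_{\ov U}$ have an Iwahori factorization, and take $x$ and $a$ as in Proposition \ref{exp}(3). For large $n$, the set $a^{-n}J_{\ov U}a^nx$ lies in the neighborhood $J_UJ_Lx$ of $x$. Hence $Ja^nx=J_UJ_La^nx$, both in $X$ and in $X_\Theta$. The map $e_\Theta$ matches the characteristic functions of these two sets. In both Jacquet modules, their images are nonzero multiples of $\mathbf 1_{J_La^nx}$. The $L$-translates of these functions span $\cS(X^\Theta)$ as $J$ and $x$ vary.
\end{proof}

\subsection{Scattering operators}

Let $\cW_\Theta$ be the relatively cuspidal part of $\cS(X^\Theta)$. It is the largest subrepresentation whose vectors of any fixed level are supported in one set compact modulo $\Lambda_\Theta$, and it is a direct summand. Put
\[\cV_\Theta=\Ind_{\ov Q_\Theta}^G\cW_\Theta,\qquad \cD_\Theta^0(\pi)=\Hom_G(\cV_\Theta,\pi^\vee).\]
We denote by $\ell_\Theta^0$ the restriction of $\ell_\Theta$ to $\cV_\Theta$. Let $\cV_\Theta^{\mathrm{rat}}$ be the tensor product of $\cV_\Theta$ with the fraction field of $\C[\Lambda_\Theta]$. Finally let $W(\Theta',\Theta)=\{w\in W_\Delta,\ w\Theta=\Theta'\}$.

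The next statement collects the cuspidal scattering theorem and the Paley--Wiener theorem for $\cS$ proved in \cite{DHS}, whose hypotheses hold for symmetric spaces.

\begin{thm}[\cite{DHS}]\label{dhs}
For $w\in W(\Theta',\Theta)$ there are $G$-isomorphisms $S_w:\cV_\Theta^{\mathrm{rat}}\to\cV_{\Theta'}^{\mathrm{rat}}$ with the following properties.
\begin{enumerate}
\item $S_w$ is semilinear for the isomorphism $\fZ(L_\Theta)\to\fZ(L_{\Theta'})$ given by $w$. One has $S_1=1$ and $S_{w'}S_w=S_{w'w}$.
\item $S_w$ has no pole at unitary characters of $\Lambda_\Theta$.
\item $\cS=\sum_\Theta e_\Theta\cV_\Theta$. The spaces $e_\Theta\cV_\Theta$ and $e_{\Theta'}\cV_{\Theta'}$ are orthogonal if $W(\Theta',\Theta)=\emptyset$.
\item For $f_\Theta\in\cV_\Theta$, one has $\sum_\Theta e_\Theta f_\Theta=0$ if and only if
\[\sum_\Theta\sum_{w\in W(\Theta',\Theta)}S_wf_\Theta=0\qquad\text{for all }\Theta'.\]
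\end{enumerate}
\end{thm}

The operator $S_w$ is built from a standard intertwining operator and from the proportionality matrix in the functional equation of the open intertwining periods (see \cite{CD14}). This matrix is the general form of the gamma factor computed in \cite[Theorem 9.2]{M}.

The projection $H_G:G\to\fa_G$ gives a function $\frac12H_G:X\to\fa_\Delta$, and in the same way a function on each $X_\Theta$. These functions grade the spaces $\cS(X_\Theta)$ by $\fa_\Delta$, and the maps $e_\Theta^\Omega$ preserve the gradings. An element of $\Lambda_\Theta$ shifts the degree by its projection on $\fa_\Delta$. In particular, all these spaces and maps are invariant under twisting by the characters of $G$ attached to $\fa_\Delta\otimes\C$.

\begin{LM}\label{unique}
The operators $S_w$ commute with these twists. If $\Theta\subset\Omega$ and $w\in W_\Omega$, then $S_w$ is induced from the corresponding operator for $L_\Omega$.
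\end{LM}
\begin{proof}
By (1) and (4), $e_{\Theta'}S_wf=e_\Theta f$ whenever $f\in\cV_\Theta$ and $S_wf\in\cV_{\Theta'}$. Both assertions follow if this property characterizes $S_w$ among semilinear maps. Let $S'$ be another such map. Take $f$ with $S_wf$ and $S'f$ in $\cV_{\Theta'}$, and put $g=S_wf-S'f$. Then $e_{\Theta'}(ag)=0$ for all $a\in\Lambda_{\Theta'}$. By (4),
\[\sum_{v\in W(\Theta',\Theta')}v(a)S_vg=0\qquad(a\in\Lambda_{\Theta'}).\]
Distinct elements $v$ act differently on $\Lambda_{\Theta'}$, so $g=0$ by independence of characters.
\end{proof}

The restricted roots cut $\fa_\Theta$ into chambers. Each chamber is $C=w(\fa_{\Theta'}^+)$ for a unique $\Theta'$ and a unique $w\in W(\Theta,\Theta')$. We put
\[\cV_C=S_w\cV_{\Theta'}\subset\cV_\Theta^{\mathrm{rat}},\qquad \cV_\Theta^+=\sum_C\cV_C,\qquad \cS_d=\sum_{|\Delta-\Theta|=d}e_\Theta\cV_\Theta.\]
Then $S_v\cV_C=\cV_{vC}$. By (3), $\cS$ is the orthogonal direct sum of the $\cS_d$. By (4), $\cS_d$ is isomorphic to the invariants of the operators $S_w$ in $\bigoplus_{|\Delta-\Theta|=d}\cV_\Theta^+$. Averaging shows that \emph{$\cS_d$ is a direct summand of this sum}.

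\begin{LM}\label{regular}
Let $a_1,\dots,a_c\in\Lambda$ be a basis of $\fa_\Delta$, and let $b\in\Lambda_\Theta-\{1\}$ be orthogonal to $\fa_\Delta$. For all $z_1,\dots,z_c,z\in\C^\times$, each term of the sequence $a_1-z_1,\dots,a_c-z_c,b-z$ acts injectively on the quotient of $\cV_\Theta^+$ by the previous terms. In particular $H^0_\fm(\ov\cS_d)=0$ for all $\fm$ and all $d\geq1$.
\end{LM}
\begin{proof}
By Lemma \ref{unique}, $\cV_\Theta^+$ is graded by $\fa_\Delta$. The $a_i$ shift the degrees freely, and $b$ preserves them. So $\cV_\Theta^+$ is free over $\C[a_1^{\pm1},\dots,a_c^{\pm1}]$. Its quotient by the $a_i-z_i$ is isomorphic, as a $\C[b]$-module, to a sum of homogeneous components. These are torsion free, being contained in $\cV_\Theta^{\mathrm{rat}}$.
\end{proof}

\section{Gluing constant terms}\label{gluing}

For $\Omega\subset\Delta$ and $j\geq0$, define the module of \emph{relations of rank $j$ along $\Omega$} by
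\[\cR_j^\Omega=\ker\Big(\sum_\Theta e_\Theta^\Omega:\bigoplus_{\Theta\subset\Omega,\ |\Omega-\Theta|=j}\cV_\Theta\longrightarrow\cS(X_\Omega)\Big).\]
It is induced from the analogous module for $L_\Omega$, and it vanishes for $j=0$. We set it equal to zero for $j<0$. For $d\geq1$ put
\[\cU_d=\Big(\bigoplus_{|\Delta-\Theta|=d}\cV_\Theta\Big)\Big/\sum_{\Omega\neq\Delta}\cR^\Omega_{d-|\Delta-\Omega|},\qquad K_d=\ker(\cU_d\to\cS_d).\]
Thus $K_d$ consists of the relations of rank $d$, modulo those coming from proper Levi subgroups. All these modules are graded by $\fa_\Delta$, hence free over $\C[\Lambda]$. So $\ov K_d$ is the kernel of $\ov\cU_d\to\ov\cS_d$. We write $\fm^\vee$ for the contragredient of a cuspidal support $\fm$.

\begin{prop}\label{glue}
If $d\geq1$ and $H^1_\fm(\ov\cS_d)=0$, then the localization of $\ov K_d$ at $\fm^\vee$ is zero.
\end{prop}
\begin{proof}
For $k\geq1$ the representation $\ov\cU_d/(\fm^\vee)^k\ov\cU_d$ has finite length. Write it as $\pi^\vee$, so that $\pi$ is killed by $\fm^k$, and let $\phi:\cU_d\to\pi^\vee$ be the projection. By Krull's intersection theorem, it suffices to show for every $k$ that $\phi$ factors through $\cS_d$.

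Extend $\phi$ by zero on the $\cV_\Theta$ with $|\Delta-\Theta|\neq d$. By the definition of $\cU_d$ and Theorem \ref{dhs}(3) for the Levi subgroups, we obtain maps $\phi_\Omega:\cS(X_\Omega)\to\pi^\vee$ for all $\Omega\neq\Delta$. They satisfy $\phi_\Omega e_\Theta^\Omega=\phi_\Theta$.

For $v\in\pi^J$ we define a $J\Lambda$-invariant function $c_v$ on $\bigcup_{\Omega\neq\Delta}N_\Omega$ by
\[\int_Xc_v(x)f(x)\,dx=\langle v,\phi_\Omega(s_\Omega f)\rangle\qquad(f\in\cS(N_\Omega)^J).\]
By Proposition \ref{exp}(1), the definitions for $\Omega$ and $\Omega'$ both agree on $N_\Omega\cap N_{\Omega'}$ with the one for $\Omega\cap\Omega'$. Extend $c_v$ by zero. It becomes an element of $\mathcal C=(\ov\cS)^\vee$, well defined modulo the subspace $\ov\cS$ of $\mathcal C$. By Proposition \ref{exp}(2), $v\mapsto c_v$ is a $G$-map $\pi\to\mathcal C/\ov\cS$.

The $\ov\cS_i$ are mutually orthogonal, so $\mathcal C/\ov\cS=\bigoplus_i(\ov\cS_i)^\vee/\ov\cS_i$. We have $H^0_\fm(\ov\cS_d)=0$ by Lemma \ref{regular}, and $H^1_\fm(\ov\cS_d)=0$ by assumption. By property (3) of Section \ref{loccoh}, the $d$-th component of $c$ lifts to a $G$-map $\pi\to(\ov\cS_d)^\vee$. Let $\psi:\cS_d\to\pi^\vee$ be its transpose.

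Take $\Theta$ with $|\Delta-\Theta|=d$, a vector $f\in\cV_\Theta$, a vector $v\in\pi$, and $a$ as in Proposition \ref{exp}(3). The functions $e_\Theta(a^nf)$ lie in $\cS_d$, and their supports leave every set which is compact modulo $\Lambda$. Hence for large $n$
\[\langle v,\psi e_\Theta(a^nf)\rangle=\int_Xc_v\cdot e_\Theta(a^nf)=\langle v,\phi(a^nf)\rangle.\]
Since $r_{\ov Q_\Theta}\pi$ has finite length, the action of $a$ on $\cD_\Theta(\pi)$ is killed by a polynomial with nonzero constant term. The two outer terms therefore agree for all $n$, and $\psi e_\Theta=\phi$ on $\cV_\Theta$.
\end{proof}

\section{Poles of scattering operators}\label{poles}

In this section we fix $\Theta$ and put $L=L_\Theta$. We also fix a maximal ideal $\fn$ of $\fZ(L)$ in the support of $\cW_\Theta$, given by $(M,\sigma[\lambda])$ with $M\subset L$. The root system $\Sigma=\Sigma_\sigma$ is taken in $G$.

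\begin{LM}\label{central}
One has $\lambda\in\fa_\Theta$.
\end{LM}
\begin{proof}
Twisting by an element of $\fa_\Theta\otimes\C$, we may assume that $\Lambda_\Theta$ acts trivially on $\sigma[\lambda]$. The $\Lambda_\Theta$-coinvariants of $\cW_\Theta$ form an admissible direct summand of $\cS(\Lambda_\Theta\backslash X^\Theta)$, which is nonzero at $\fn$. So $H^0_\fn(\cS(\Lambda_\Theta\backslash X^\Theta))\neq0$. Corollary \ref{layers} for $L$, with $i=0$, gives $\lambda=0$.
\end{proof}

\begin{prop}\label{walls}
Let $C$ and $C'$ be adjacent chambers of $\fa_\Theta$. If $(\cV_C)_\fn\neq(\cV_{C'})_\fn$, then the hyperplane between them is $\fa_\Theta\cap\alpha^\perp$ for a root $\alpha\in\Sigma$ with $\langle\lambda,\alpha\rangle\neq0$.
\end{prop}
\begin{proof}
Applying some $S_v$, we may assume that $C=\fa_\Theta^+$. By Lemma \ref{unique} we may then replace $G$ by the centralizer of the hyperplane. So $|\Delta-\Theta|=1$ and $\cV_{C'}=S_w\cV_{\Theta'}$. We assume that $\lambda$ is orthogonal to $\Sigma$, and we prove that the two localizations agree. If $\lambda\in\fa_\Delta$, we can twist so that $\lambda=0$, and we apply Theorem \ref{dhs}(2) to $S_w$ and to its inverse.

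Suppose now that $\lambda\notin\fa_\Delta$. By Lemma \ref{central}, $Q=Q_\Theta$ is the parabolic subgroup defined by $\lambda$ or by $-\lambda$. Let $\fm\subset\fZ(G)$ lie below $\fn$, and denote completions by a hat. We claim that
\[e_\Theta:\widehat{\cS(X_\Theta)}_\fn\longrightarrow\widehat\cS_\fm\]
is surjective. If not, its cokernel has an irreducible quotient $\pi$ with cuspidal support $\fm$. We obtain a surjection $\cS\to\pi$ such that, by Lemma \ref{bigcell}, $r_Q\cS(X_Q^\circ)$ has zero image in $(r_Q\pi)_\fn$.

Choose $P\subset Q$ with Levi factor $M$. By Lemma \ref{allP}, $\sigma[\lambda]$ occurs in $r_P\pi$. It must then lie in the support of a layer of Proposition \ref{geometric} outside $X_Q^\circ$. But the involution $\tau$ of such a layer satisfies $\tau\lambda=-\lambda$. This gives $\theta_x(Q)=\ov Q$ for $x\in X_\tau$, so the layer lies in $X_Q^\circ$. This contradiction proves the claim.

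Let $f'$ belong to the completion of $\cV_{\Theta'}$ at $w^{-1}\fn$. By the claim, $e_{\Theta'}f'=e_\Theta f$ for some $f$. Projecting on $\cS_1$, we may take $f\in(\widehat\cV_\Theta)_\fn$. Theorem \ref{dhs}(4) remains valid after completion, and gives
\[\sum_{v\in W(\Theta,\Theta)}S_vf=\sum_{v'\in W(\Theta,\Theta')}S_{v'}f'.\]
Only $v=1$ and $v'=w$ contribute at $\fn$, because the other terms have the opposite exponent modulo $\fa_\Delta$. So $S_wf'=f$. By faithful flatness, $(\cV_{C'})_\fn\subset(\cV_C)_\fn$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{prop}\label{span}
Suppose that $d=|\Delta-\Theta|\geq2$ and that $H^1_\fn(\ov{\cV_\Theta^+})\neq0$. Then the roots of $\Sigma$ which are not orthogonal to $\lambda$ span a space of dimension at least $d$.
\end{prop}
\begin{proof}
Suppose not. The hyperplanes of $\fa_\Theta$ defined by these roots then all contain a common face $\mathfrak f$, of dimension one modulo $\fa_\Delta$. Every chamber can be joined to a chamber whose closure contains $\mathfrak f$ by crossing only hyperplanes which do not contain $\mathfrak f$. By Proposition \ref{walls},
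\[(\cV_\Theta^+)_\fn=\sum_{\ov C\supset\mathfrak f}(\cV_C)_\fn.\]
Applying some $S_v$, we may assume that $\mathfrak f=\fa_\Omega^+$, where $\Theta\subset\Omega$ and $|\Delta-\Omega|=1$. By Lemma \ref{unique}, $\sum_{\ov C\supset\mathfrak f}\cV_C$ is induced from the module $\cV_\Theta^+$ of the group $L_\Omega$.

Complete a basis $a_1,\dots,a_c$ of $\Lambda$ by an element $a\in\Lambda_\Omega$ to a basis of $\fa_\Omega$. Since $d\geq2$, there is a nontrivial $b\in\Lambda_\Theta$ orthogonal to $\fa_\Omega$. Let $z$ and $z'$ be the values of $a$ and $b$ at $\fn$. By Lemma \ref{regular} for $L_\Omega$, the sequence $a-z,\ b-z'$ is regular on $(\ov{\cV_\Theta^+})_\fn$. So $H^1_\fn$ vanishes, contrary to the assumption.
\end{proof}

\section{The obstruction}\label{obstruction}

\begin{LM}\label{hecke}
Let $\fm=(M,\sigma[\lambda])$ with $\lambda\neq0$. Let $\pi$ be an irreducible subquotient of $H^1_\fm(\ov\cS)$, and let $\mu$ be a weight of the module $V$ attached to it by Theorem \ref{solleveld}. Then $\mu\in\fa_M^G$, and the following hold.
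\begin{enumerate}
\item $\sigma[\mu]$ is $\tau$-distinguished, where $\tau$ acts on $\fa_M^G$ as the reflection $s_\mu$.
\item No simple root of $\Sigma$ is orthogonal to $\mu$.
\item If two simple roots $\alpha$ and $\beta$ generate a system of type $A_2$, then $\alpha+\beta$ is not orthogonal to $\mu$.
\end{enumerate}
\end{LM}
\begin{proof}
The weight $\mu$ is conjugate to $\lambda$, so it is nonzero. An orthogonal involution of $\fa_M^G$ which has rank one and negates $\mu$ must be $s_\mu$. All the $\tau$ agree with $\theta$ on $\fa_G$. So for $i=1$, the filtration of Corollary \ref{layers} at $\sigma[\mu]$ has a single step. This gives $\mu\in\fa_M^G$ and (1).

It also shows that $\Lambda_M^\tau\Lambda$ acts trivially on the whole $\sigma[\mu]$-primary part of $r_P\pi$. This group spans $\mu^\perp$. Therefore
\begin{equation}\label{kill}
\xi V_\mu=0\qquad\text{for all }\xi\in\fa_M\text{ orthogonal to }\mu.
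\end{equation}

Recall that $T_\alpha V_\mu\subset V_\mu+V_{s_\alpha\mu}$. If a simple root $\alpha$ is orthogonal to $\mu$, then $V_\mu$ is stable under $T_\alpha$. The relation $\alpha^\vee T_\alpha+T_\alpha\alpha^\vee=2k_\alpha$ then contradicts (\ref{kill}). This proves (2) for every weight of $V$.

Suppose that (3) fails. Then $s_\alpha\mu$ is orthogonal to $\beta$, and $s_\beta\mu$ is orthogonal to $\alpha$. By (2), neither is a weight, so $V_\mu$ is stable under $T_\alpha$ and $T_\beta$. The element $T_\alpha\alpha^\vee-k_\alpha$ maps $V_\mu$ to $V_{s_\alpha\mu}=0$, and similarly for $\beta$. Hence $T_\alpha\alpha^\vee=k_\alpha=k_\beta=T_\beta\beta^\vee$ on $V_\mu$. By (\ref{kill}), $\beta^\vee=-\alpha^\vee$ on $V_\mu$. So $T_\beta=-T_\alpha$ there, which contradicts $(T_\alpha T_\beta)^3=1$.
\end{proof}

\begin{LM}\label{roots}
In the situation of Lemma \ref{hecke}, one has $\rk\Sigma\leq4$. More precisely, one of the following holds.
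\begin{enumerate}
\item[(a)] $\Sigma$ has type $A_2$, $A_3$, $B_3$, $C_3$ or $D_4$, and $\mu$ is proportional to one of its roots.
\item[(b)] Every component of $\Sigma$ has type $A_1$, $B_2$ or $G_2$, and no component is orthogonal to $\mu$.
\end{enumerate}
\end{LM}
\begin{proof}
For $\gamma\in\Sigma$, let $c_\gamma$ be the cosine of the angle between $\gamma$ and $\mu$. The reflections $s_\gamma$ and $s_\mu$ preserve the lattice $\Lambda_M\cap\fa_M^G$, so $s_\gamma s_\mu$ has integral trace. It follows that
\[2c_\gamma\in\{0,\pm1,\pm\sqrt2,\pm\sqrt3,\pm2\}.\]

Suppose first that the Dynkin diagram has a simple edge $\{\alpha,\beta\}$. Then $c_\alpha+c_\beta=c_{\alpha+\beta}$, and the three terms are nonzero by Lemma \ref{hecke}. By the list above, one of them is $\pm1$. So $\mu$ is proportional to $\alpha$, $\beta$ or $\alpha+\beta$. By Lemma \ref{hecke}(2), $\Sigma$ is then irreducible. If $\mu$ is proportional to a simple root, all other simple roots are adjacent to that one, which leaves the types in (a). If $\mu$ is proportional to $\alpha+\beta$, the same argument shows that there is no other simple edge. This leaves $A_2$, $B_3$ and $C_3$.

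If there is no simple edge, we are in case (b). In a component of type $B_2$ or $G_2$, at most one root line is orthogonal to $\mu$. So such a component contains two mutually orthogonal roots with $c_\gamma\neq0$. We thus find $\rk\Sigma$ mutually orthogonal roots with $c_\gamma^2\geq1/4$. Bessel's inequality gives $\rk\Sigma\leq4$.
\end{proof}

\begin{df}\label{exceptional}
Let $d\geq2$. A cuspidal support $(M,\sigma[\lambda])$ of $G$ is \emph{$d$-exceptional} if the following conditions hold.
\begin{enumerate}
\item $\lambda^G\neq0$, and $\sigma[\lambda]$ is $\tau$-distinguished for some $\tau$ acting on $\fa_M^G$ as the reflection $s_{\lambda^G}$.
\item $\sigma[\lambda]$ is $\tau'$-distinguished for some $\tau'$ with $\rk\tau'\geq d$.
\item $d\leq\rk\Sigma\leq4$, and $\mu=\lambda^G$ satisfies (a) or (b) of Lemma \ref{roots}.
\end{enumerate}
\end{df}

This notion is stable under conjugation, under contragredients, and under twisting by $\fa_\Delta\otimes\C$. We can now prove the extension theorem.

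\begin{thm}\label{hartogs}
Let $d\geq2$. If $H^1_\fm(\ov\cS_d)\neq0$, or if $\fm$ is in the support of $K_d$, then $\fm$ is $d$-exceptional. In particular $K_d=0$ for $d\geq5$.
\end{thm}
\begin{proof}
Suppose that $H^1_\fm(\ov\cS_d)\neq0$. Since $\cS_d$ is a direct summand of $\bigoplus\cV_\Theta^+$, we have $H^1_\fn(\ov{\cV_\Theta^+})\neq0$ for some $\Theta$ with $|\Delta-\Theta|=d$ and some $\fn$ above $\fm$. Proposition \ref{span} gives $\lambda\neq0$ and $\rk\Sigma\geq d$. Lemmas \ref{hecke} and \ref{roots} then give conditions (1) and (3).

The support of $\cS_d$ is pure of dimension $d+\dim\fa_\Delta$, because $\cS_d$ embeds in $\bigoplus\cV_\Theta^{\mathrm{rat}}$. By Proposition \ref{geometric}, a component through $\fm$ is contained in the support of some layer $\tau'$. The latter has dimension $\rk\tau'+\dim\fa_\Delta$. This gives (2).

Now let $\fm$ be in the support of $K_d$. After a twist we may assume that $\Lambda$ acts trivially at $\fm$. By Nakayama's lemma, $\fm$ is in the support of $\ov K_d$. Proposition \ref{glue} gives $H^1_{\fm^\vee}(\ov\cS_d)\neq0$, and we apply the first case.
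\end{proof}

\section{Distinguished representations of $G$}

\subsection{Reduction to rank four}

Let $\pi$ be a smooth representation of $G$, and let $\phi=(\phi_\Theta)\in\bigoplus_{\Theta\subset\Delta}\cD_\Theta^0(\pi)$. For $\Omega\subset\Delta$ and $j\geq1$, consider the following condition, which we say has \emph{rank $j$}.

\begin{quote}
$C(\Omega,j)$: there is $\ell\in\cD_\Omega(\pi)$ such that $\ell_\Theta^0=\phi_\Theta$ for all $\Theta\subset\Omega$ with $|\Omega-\Theta|=j$.
\end{quote}

It only involves the Jacquet module $r_{\ov Q_\Omega}\pi$, and it says that $\phi$ vanishes on $\cR_j^\Omega$. This module is described by the equations of Theorem \ref{dhs}(4), with $w\in W_\Omega$. In particular the conditions of rank one are the functional equations
\[\phi_{w\Theta}(S_wf)=\phi_\Theta(f)\qquad\text{for all }f\in\cV_\Theta\cap S_w^{-1}\cV_{w\Theta},\]
where $|\Omega-\Theta|=1$ and $w$ is the nontrivial element of $W_\Omega$ with $w\Theta\subset\Omega$.

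\begin{thm}\label{main}
Let $\mathbf H$ be a connected reductive group over $F$.
\begin{enumerate}
\item The maps $e_\Theta$ induce an isomorphism
\[\Big(\bigoplus_{\Theta\subset\Delta}\cV_\Theta\Big)\Big/\sum_{\Omega\subset\Delta}\sum_{j=1}^4\cR_j^\Omega\ \simeq\ \cS(X).\]
\item For every smooth representation $\pi$, the map $\ell\mapsto(\ell_\Theta^0)$ is an isomorphism from $\cD(\pi)$ onto the space of families which satisfy all conditions of rank at most four.
\item Let $\pi$ have finite length and let $j\geq2$. Then $C(\Omega,j)$ follows from the conditions of smaller rank, unless $r_{\ov Q_\Omega}\pi$ has a constituent whose cuspidal support is $j$-exceptional for $L_\Omega$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{dhs}(3), the map $\bigoplus\cV_\Theta\to\cS$ is surjective with kernel $\bigoplus_d\cR_d^\Delta$. The quotient
\[\cR_j^\Omega\Big/\sum_{\Omega'\subsetneq\Omega}\cR^{\Omega'}_{j-|\Omega-\Omega'|}\]
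is induced from the module $K_j$ of $L_\Omega$. By Theorem \ref{hartogs} it vanishes for $j\geq5$. Induction on $j$ gives (1), and (2) follows by applying $\Hom_G(\,\cdot\,,\pi^\vee)$.

A family satisfying the conditions of rank less than $j$ defines a map from this quotient to $\pi^\vee$. Equivalently, it defines an element of $\Hom_{L_\Omega}(K_j,(r_{\ov Q_\Omega}\pi)^\vee)$. So (3) also follows from Theorem \ref{hartogs}.
\end{proof}

\begin{rem}
The partition of $X$ into $G$-orbits induces partitions of the $X^\Theta\subset X$, hence of the $X_\Theta$. The asymptotics maps respect them. So the theorem holds for each orbit separately, and in particular it describes $\Hom_H(\pi,\C)$.
\end{rem}

\subsection{Cases of smaller rank}

\begin{cor}\label{small}
Let $\pi$ be irreducible, with cuspidal support $(M,\sigma[\lambda])$.
\begin{enumerate}
\item If no root of $A_M$ in $G$ is orthogonal to $\lambda$, the conditions of rank one suffice.
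\item If $G=\GL(n,E)$ and $H$ is a unitary group, the conditions of rank one suffice.
\item If $H=\GL(m,D)$, with $D$ an $F$-central division algebra of odd index, the conditions of rank at most two suffice. Those of rank two are only needed if the cuspidal support contains $\nu^s\rho,\rho,\rho,\nu^{-s}\rho$, with $\rho$ distinguished and $s\in\R-\{0\}$. Here $\nu$ is the absolute value of the reduced norm.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that a conjugate of the cuspidal support, still written $(M,\sigma[\lambda])$, is $j$-exceptional for $L=L_\Omega$. Take $\tau$, $\tau'$ and $\Sigma$ as in Definition \ref{exceptional}, for the group $L$.

(1) The product $\tau\tau'$ comes from $N_L(M)$ and fixes $\lambda$. It is therefore trivial, which contradicts $\rk\tau'>\rk\tau$.

In the other cases write $\sigma[\lambda]=\rho_1\otimes\dots\otimes\rho_t$. All components of $\Sigma$ have type $A$. If $\rho_i\simeq\rho_k$ for some $i\neq k$, then $\Sigma$ has a root orthogonal to $\lambda$. By Definition \ref{exceptional}(3), $\Sigma$ then has type $A_3$, and $\lambda^L$ is proportional to one of its roots.

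(2) Here $\tau=-w$ and $\tau'=-w'$, where $w$ and $w'$ are involutive permutations of the blocks. Since $\rk\tau'>\rk\tau$, some $i$ is fixed by $w'$ and moved by $w$. Then $\rho_i$ has a unitary period, so $\rho_i\simeq\rho_i^\theta$ by \cite{FLO}. Also $\rho_{w(i)}\simeq\rho_i^\theta$. By the previous paragraph, $\lambda$ takes three distinct values on the blocks of one factor of $L$. But $\lambda$ is constant on the cycles of $w$, and each factor has at most two cycles because $\rk\tau=1$. This is a contradiction.

(3) The space $X^\Omega$ is a product of group cases and of one space attached to a pair of the same kind as $(G,H)$. The group cases contribute equally to $\rk\tau$ and $\rk\tau'$. On the last factor, $\tau$ and $\tau'$ permute the blocks, and $\tau$ has at most one transposition. If it has one, it moves the only two blocks of that factor with nonzero exponent, so $\tau'$ contains it too.

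Hence $\tau'$ exchanges at least $j-1$ pairs of blocks $i,k$ which are fixed by $\tau$. For such a pair, $\rho_i$ is distinguished, so $\rho_k\simeq(\rho_i^\theta)^\vee\simeq\rho_i$ by \cite[Corollary 10.1]{M}. Thus $\Sigma$ has type $A_3$ and $\lambda^L$ is proportional to a root, which gives the stated pattern. Only one positive root of $A_3$ is orthogonal to a given root, so $j=2$.
\end{proof}

\begin{rem}
Rank two is needed in (3). Take $H=\GL(4,F)$, and let $\pi$ be the ladder $\mathrm L([0,1],[-1,0])$ on the line of the trivial character. Its Jacquet module of type $(1,2,1)$ is $\mathbf 1\otimes(\nu\times\nu^{-1})\otimes\mathbf 1$. This carries an invariant form with nonzero constant term $\phi_\emptyset$. The Jacquet module of type $(2,2)$ is a sum of two terms $\kappa\otimes(\kappa^\theta)^\vee$, and the constant terms of their two pairings span $\cD_\emptyset(\pi)$. So $\phi_\emptyset$ satisfies both conditions of rank one. However $\pi$ is not distinguished, by \cite[Theorem 10.3 and Proposition 5.2]{M}. This is the overlapping case mentioned in the introduction.
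\end{rem}

\subsection{Optimality of the bound}

\begin{thm}\label{sharp}
Let $\mathbf H$ be the split group $\mathrm{Spin}(8)$, and let $E/F$ be unramified. There is an irreducible representation $\pi$ of $G$ with $\cD(\pi)=0$, which carries a nonzero family satisfying all conditions of rank at most three.
\end{thm}
\begin{proof}
Here $X=G/H$, since $\mathbf H$ is simply connected. The set $\Delta=\{\alpha_1,\alpha_2,\alpha_3,\beta\}$ consists of all simple roots, with $\beta$ the central node. Let $u$ be the residual cardinality of $F$, and put $q=u^2$.

\emph{The representation.} On $\C e\oplus\C f$ define
\[Se=-e,\qquad Sf=ue+qf,\qquad Te=qe+uf,\qquad Tf=-f.\]
This is the irreducible two dimensional module of the Hecke algebra of type $A_2$. Let the generators of the Iwahori--Hecke algebra of $G$ attached to the $\alpha_i$ act by $S$, and the one attached to $\beta$ act by $T$. Let the Bernstein element of a cocharacter $y$ act by $q^{\langle\beta,y\rangle}$ on $e$, and by $q^{-\langle\beta,y\rangle}$ on $f+\frac{u}{q+1}e$.

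In this eigenbasis, $S$ is diagonal with entries $-1$ and $q$. The diagonal entries of $T$ are $\frac{q^2}{q+1}$ and $\frac{-1}{q+1}$. These are the values required by the Bernstein relations. We obtain an irreducible representation $\pi$ whose Jacquet module to the torus $A$ is $\chi\oplus\chi^{-1}$, where $\chi^{\pm1}=|\beta|_E^{\pm1}$ in some order. Its Jacquet module for $\{\beta\}$ is an irreducible principal series. For $\{\alpha_i\}$ it is the sum of a character and of a twisted Steinberg representation. We fix the order so that the character has exponent $\chi$, for all $i$.

\emph{The family.} The space $X^\emptyset$ is a torsor under the $F$-points of the split torus, and $A$ acts on it through the norm. Write $\chi=\chi'\circ N_{E/F}$ with $\chi'$ positive. The invariant forms on $\chi^{\pm1}$ have a basis $\ell_{\chi'^{\pm1}\omega}$, where $\omega$ runs over the characters trivial on norms. Let $\eta$ be the quadratic character attached to $E/F$.

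For a simple root $\gamma$, the Levi subgroup is $\GL(2,E)\times(E^\times)^2$, with an involution of unitary type. By \cite{FLO}, the functional equation of its open intertwining period takes $\ell_\xi$ to a multiple of $\ell_{s_\gamma\xi}$. Up to a unit, the factor is the inverse of the product of the Tate gamma factors, at $0$, of $\eta\cdot(\xi\circ\gamma^\vee)$ and $(\xi\circ\gamma^\vee)^{-1}$. At the points of reducibility, the period therefore descends to the one dimensional quotient when $\omega\circ\gamma^\vee=1$. It descends to the Steinberg quotient when $\omega\circ\gamma^\vee=\eta$.

Choose $\omega$ with $\omega\circ\alpha_i^\vee=1$ for all $i$ and $\omega\circ\beta^\vee=\eta$. Then $(s_\beta\omega)\circ\alpha_i^\vee=\eta$. On the Jacquet module for $\{\beta\}$, the open period attached to $\ell_{\chi'\omega}$ has a constant term of the form
\[\phi_\emptyset=\ell_{\chi'\omega}+c\,\ell_{\chi'^{-1}s_\beta\omega}.\]
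Put $\phi_\Theta=0$ for $\Theta\neq\emptyset$. This nonzero family satisfies all conditions of rank one.

Let $\Omega$ have two or three elements. The involutions $\tau$ for $L_\Omega$ have the form $-w$ with $w\in W_\Omega$. If $\beta\in\Omega$, the type is $A_2$ or $A_3$, and $-s_\beta\notin W_\Omega$. If $\beta\notin\Omega$, the exponent is regular for $L_\Omega$, so only $\tau=-1$ negates it, and $-1$ is not a reflection. In both cases Definition \ref{exceptional}(1) fails. By Theorem \ref{main}(3), the conditions of rank two and three hold.

\emph{There is no invariant form.} Let $\ell\in\Hom_H(\pi,\C)$, and let $I$ be the standard Iwahori subgroup. By Lang's theorem, the $H$-orbit of $gI$ is determined by the relative position $w$ of $gI$ and $\theta(g)I$. This is an involution in the affine Weyl group. Let $a_w$ be the restriction of $\ell\circ\pi(g)$ to $\pi^I$. Summing over a panel gives the relations of \cite{LV}: if $sw>w$, then
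\[(T_s-u)a_w=(q-u)a_{sw}\quad\text{if }sw=ws,\qquad T_sa_w=q\,a_{sws}\quad\text{otherwise.}\]
Here $T_s$ acts on the dual of $\pi^I$ by transposition. Every $a_w$ is determined by $a=a_1$, so it suffices to show that $a=0$. As a module over the finite Hecke algebra, the dual of $\pi^I$ is again $\C e\oplus\C f$.

The two ways of reaching the reflection in $\alpha_1+\beta$ give $T(S-u)a=S(T-u)a$. This forces $a\in\C(e+f)$. The longest element of the finite Weyl group is reached by each of the sequences
\[(\alpha_1,\beta,\alpha_2,\alpha_3,\beta,\alpha_1,\alpha_2,\alpha_3),\qquad(\alpha_1,\alpha_2,\alpha_3,\beta,\alpha_1,\alpha_2,\alpha_3,\beta).\]
Each has four steps of either kind, so
\[(S-u)^3TS^2T(S-u)\,a=(T-u)S^3T(S-u)^3\,a.\]
For $a=e+f$, the coefficients of $f$ on the two sides are
\[u^6(u-1)^4\qquad\text{and}\qquad u^5(2u^6-u^5+2u^4+2u^3+2u^2-u+2).\]
They differ by $2u^5(u^2+1)^2(u^2-u+1)$, which is nonzero. Hence $a=0$, and $\ell=0$.
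\end{proof}

\begin{thebibliography}{MOY}

\bibitem[AAG]{AAG} A. Aizenbud, N. Avni, D. Gourevitch, \emph{Spherical pairs over close local fields}, Comment. Math. Helv. 87 (2012).

\bibitem[AS]{AS} A. Aizenbud, E. Sayag, \emph{A short proof of Hironaka's theorem on freeness of some Hecke modules}, preprint.

\bibitem[BBK]{BBK} J. Bernstein, R. Bezrukavnikov, D. Kazhdan, \emph{Deligne--Lusztig duality and wonderful compactification}, Selecta Math. 24 (2018).

\bibitem[BP18]{BP18} R. Beuzart-Plessis, \emph{On distinguished square-integrable representations for Galois pairs and a conjecture of Prasad}, Invent. Math. 214 (2018).

\bibitem[BD08]{BD08} P. Blanc, P. Delorme, \emph{Vecteurs distributions $H$-invariants de repr\'esentations induites, pour un espace sym\'etrique r\'eductif $p$-adique $G/H$}, Ann. Inst. Fourier 58 (2008).

\bibitem[CD14]{CD14} J. Carmona, P. Delorme, \emph{Constant term of Eisenstein integrals on a reductive $p$-adic symmetric space}, Trans. Amer. Math. Soc. 366 (2014).

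\bibitem[CM]{CM} F. Chen, N. Matringe, \emph{The algebraic theory of non-archimedean intertwining periods}, arXiv:2610.17783.

\bibitem[D10]{D10} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[D18]{D18} P. Delorme, \emph{Neighborhoods at infinity and the Plancherel formula for a reductive $p$-adic symmetric space}, Math. Ann. 370 (2018).

\bibitem[DHS]{DHS} P. Delorme, P. Harinck, Y. Sakellaridis, \emph{Paley--Wiener theorems for a $p$-adic spherical variety}, Mem. Amer. Math. Soc. 269 (2021), arXiv:1410.2279.

\bibitem[FLO]{FLO} B. Feigon, E. Lapid, O. Offen, \emph{On representations distinguished by unitary groups}, Publ. Math. IH\'ES 115 (2012).

\bibitem[G15]{G15} M. Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. 281 (2015).

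\bibitem[HH]{HH} M. Hansson, A. Hultman, \emph{A word property for twisted involutions in Coxeter groups}, arXiv:1704.08329.

\bibitem[H01]{H01} V. Heiermann, \emph{Une formule de Plancherel pour l'alg\`ebre de Hecke d'un groupe r\'eductif $p$-adique}, Comment. Math. Helv. 76 (2001).

\bibitem[HW]{HW} A. Helminck, S. P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).

\bibitem[HZ]{HZ} J. Hu, J. Zhang, \emph{On involutions in Weyl groups}, arXiv:1609.08494.

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid, J. Rogawski, \emph{Periods of automorphic forms}, J. Amer. Math. Soc. 12 (1999).

\bibitem[KT]{KT} S. Kato, K. Takano, \emph{Subrepresentation theorem for $p$-adic symmetric spaces}, Int. Math. Res. Not. (2008).

\bibitem[L08]{L08} N. Lagier, \emph{Terme constant de fonctions sur un espace sym\'etrique r\'eductif $p$-adique}, J. Funct. Anal. 254 (2008).

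\bibitem[LR]{LR} E. Lapid, J. Rogawski, \emph{Periods of Eisenstein series: the Galois case}, Duke Math. J. 120 (2003).

\bibitem[LM]{LM} H. Lu, N. Matringe, \emph{On completeness of local intertwining periods}, arXiv:2503.11988.

\bibitem[LV]{LV} G. Lusztig, D. Vogan, \emph{Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sin. 7 (2012).

\bibitem[M11]{M11} N. Matringe, \emph{Distinguished generic representations of $\GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011).

\bibitem[M14]{M14} N. Matringe, \emph{Unitary representations of $\GL(n,K)$ distinguished by a Galois involution for a $p$-adic field $K$}, Pacific J. Math. 271 (2014).

\bibitem[M]{M} N. Matringe, \emph{Gamma factors of intertwining periods and distinction for inner forms of $\GL(n)$}, arXiv (2017); J. Funct. Anal. 281 (2021).

\bibitem[MOY]{MOY} N. Matringe, O. Offen, C. Yang, \emph{On local intertwining periods}, arXiv:2303.03663.

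\bibitem[O17]{O17} O. Offen, \emph{On parabolic induction associated with a $p$-adic symmetric space}, J. Number Theory 170 (2017).

\bibitem[P15]{P15} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.

\bibitem[R03]{R03} A. Ram, \emph{Affine Hecke algebras and generalized standard Young tableaux}, J. Algebra 260 (2003).

\bibitem[SV]{SV} Y. Sakellaridis, A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[Si]{Si} A. Silberger, \emph{Special representations of reductive $p$-adic groups are not integrable}, Ann. of Math. 111 (1980).

\bibitem[S22]{S22} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras for reductive $p$-adic groups}, J. Algebra 606 (2022), arXiv:2005.07899.

\end{thebibliography}

\end{document}
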